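\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SHs}{\mathrm{SH}^{S^1}}
\newcommand{\Sis}{\Sigma^\infty_{S^1}}
\newcommand{\Oms}{\Omega^\infty_{S^1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
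\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[A motivic functor calculus]{A motivic functor calculus and its orthogonal and unitary realisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a version of Weiss calculus for functors from vector spaces over a field of characteristic zero to motivic spaces, and classify its $n$-homogeneous functors by motivic spectra with an action of $\GL_n$. We prove that the Taylor tower of $V\mapsto\BGL(V)$ converges when $\dim V\geq 2$. Thus algebraic vector bundles of any rank $r\geq2$ on a smooth affine variety are classified by a finite stage of the tower. This calculus governs both the orthogonal and the unitary calculus. For a functor which is connected at infinity, the unitary derivatives of its complex points are the complex points of its motivic derivatives. The same holds for real points and orthogonal derivatives of odd degree, while in degree $2m$ the difference is induced from the $m$-th unitary derivative.
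\end{abstract}

\maketitle

\section{Introduction}

Orthogonal calculus, introduced by Weiss \cite{We95}, and its unitary counterpart \cite{Ta22} resolve a functor of a real or complex inner product space into a tower whose layers are infinite loop spaces. The basic examples are $\BO(-)$ and $\BU(-)$, whose derivatives were computed by Arone \cite{Ar02}. Their towers turn the classification of vector bundles of a fixed rank into a sequence of stable problems, see for instance \cite{HO26, BT26}. In \cite{Ta21}, Taggart compared the two calculi by restricting functors along realification and complexification. However, neither of $\BO(-)$ and $\BU(-)$ is such a restriction of the other. What they have in common is algebraic: they are the real and the complex points of the functor $V\mapsto\BGL(V)$.

In this paper we construct the calculus to which this last functor belongs, prove that its tower converges, and determine how the orthogonal and unitary derivatives arise from it. The variants of Weiss calculus developed in \cite{Ta20, CT24, BH24} are topological. Ours takes values in the motivic spaces of Morel and Voevodsky \cite{MV99} over a field $k$ of characteristic zero.

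We construct the Taylor tower in Section \ref{sec:calculus}, and identify its layers in Section \ref{sec:homog}. They are infinite $\mathbb{P}^1$-loop spaces. The following combines Proposition \ref{prop:Tn} and Theorem \ref{thm:classification}.

\begin{thm}
Every functor $F$ from $k$-vector spaces to based motivic spaces has a tower of universal $n$-polynomial approximations $T_nF$. For $n\geq1$, sending $\Theta$ to the functor
\[
V\longmapsto\Omega^\infty[(S^{nV}\wedge\Theta)_{h\GL_n}]
\]
is an equivalence from motivic spectra with an action of $\GL_n$ to $n$-homogeneous functors.
\end{thm}

We write $\Theta^nF$ for the spectrum which classifies the $n$-th layer. The classification uses the $\mathbb{P}^1$-Freudenthal theorem of Asok, Bachmann and Hopkins \cite{ABH}. That theorem controls stabilisation to first order, whereas convergence requires control to all orders. We obtain this in Section \ref{sec:spectra}. We stratify the Hilbert scheme model for motivic infinite loop spaces \cite{GP21, EHKSY} by the number of distinct points, and use the calculus to cancel the contribution of the strata with a single point. In Section \ref{sec:weak} we deduce the following, as Theorem \ref{thm:BGL}.

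\begin{thm}
For $r\geq2$ and $n\geq0$, the map $\BGL_r\to T_n\BGL(k^r)$ is $((n+1)(r-1)+1)$-connected. If $X$ is a smooth affine $k$-scheme of dimension at most $(n+1)(r-1)$, then isomorphism classes of rank $r$ vector bundles on $X$ are in bijection with $[X,T_n\BGL(k^r)]$.
\end{thm}

The case $n=0$ is the stable range of Bass and Serre, in which bundles are classified by $K$-theory. Each further stage adds one motivic spectrum and extends the range by $r-1$ dimensions.

In Section \ref{sec:compare} we return to topology. Taking real or complex points of $F$ gives an orthogonal functor $\rho_\R F$ or a unitary functor $\rho_\C F$. We write $\Theta^n_{\mathbf O}$ and $\Theta^n_{\mathbf U}$ for orthogonal and unitary derivatives. The following is Theorem \ref{thm:compare}.

\begin{thm}
Let $F$ be a based functor such that $T_0F$ is connected.
\begin{enumerate}
\item If $k\subseteq\C$, then $\Theta^n_{\mathbf U}(\rho_\C F)\simeq\rho_\C\Theta^nF$ for all $n\geq1$.
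\item If $k=\R$ and $n$ is odd, then $\Theta^n_{\mathbf O}(\rho_\R F)\simeq\rho_\R\Theta^nF$.
\item If $k=\R$ and $m\geq1$, there is a cofibre sequence of spectra with an action of $\rO(2m)$,
\[
\rho_\R\Theta^{2m}F\longrightarrow\Theta^{2m}_{\mathbf O}(\rho_\R F)\longrightarrow\rO(2m)_+\wedge_{\rU(m)\rtimes C_2}\Theta^m_{\mathbf U}(\rho_\C F),
\]
where $C_2$ acts by complex conjugation.
\end{enumerate}
\end{thm}

The last term arises from the doubling of degree under complexification found in \cite[Lemma 4.2]{Ta21}. We also show that the whole unitary tower of $\BU(r)$, for $r\geq2$, is the complex points of the motivic tower of $\BGL_r$. We do not identify the spectra $\Theta^n\BGL$ explicitly for $n\geq2$.

\subsection*{Notation and Conventions}
Throughout, $k$ has characteristic zero, and smooth schemes are separated and of finite type over $k$. We work in $\infty$-categories. We write $\cH$, $\cH_*$, $\SHs$ and $\SH$ for motivic spaces, based motivic spaces, motivic $S^1$-spectra and motivic spectra. There are adjunctions
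\[
\Sis\colon\cH_*\rightleftarrows\SHs\colon\Oms,\qquad \sigma\colon\SHs\rightleftarrows\SH\colon\omega,
\]
with composite $(\Sigma^\infty,\Omega^\infty)$, and we put $Q=\Omega^\infty\Sigma^\infty$. For a vector space $V$ we put $S^V=V/(V\smallsetminus0)$ and $nV=k^n\otimes V$, and we write $\T=\A^1/\Gm$.

A space or $S^1$-spectrum is \emph{$c$-connective} if its Nisnevich homotopy sheaves vanish below degree $c$. On $\SH$ we use Morel's homotopy $t$-structure. A map is \emph{$c$-connected} if its fibres are $c$-connective. The functors $\sigma$ and $\omega$ preserve colimits and connectivity.

We write $\langle X_\alpha\rangle$ for the smallest class which contains $X_\alpha\wedge Y_+$ for all $\alpha$ and all smooth $Y$, and is closed under colimits and under extensions in cofibre sequences. The \emph{very effective} spectra are the members of $\langle\Sigma^\infty S^0\rangle$. An object of $\SHs$ or $\SH$ is \emph{$q$-effective} if it lies in the localising subcategory generated by the $\T^q\wedge Y_+$, and \emph{effective} means $0$-effective.

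\section{The motivic calculus}\label{sec:calculus}

\subsection{Connectivity and suspension}
We use the following standard results, for which see \cite{Mo05}, \cite[Chapter 6]{Mo12} and \cite[\S2]{AWW17}.
\begin{enumerate}
\item[(M1)] Motivic localisation preserves connectivity, and preserves fibre sequences with simply connected base. In particular it commutes with $\Oms$ on $1$-connective sheaves of spectra. The truncations of a connected based motivic space are motivic spaces.
\item[(M2)] The connectivity of a motivic space or $S^1$-spectrum may be tested on sections over finitely generated field extensions of $k$. The sections of a $c$-connective Nisnevich sheaf over a noetherian scheme of dimension $d$ are $(c-d)$-connective.
\item[(M3)] The functor $\Omega_\T$ lowers connectivity by at most one. If $X$ is $s$-connective with $s\geq2$, then $X\to\Oms\Sis X$ is $(2s-1)$-connected.
\end{enumerate}

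The next result is the case $(p,q)=(2m,m)$ of the main theorem of \cite{ABH}.

\begin{thm}[{\cite[Theorem 1]{ABH}}]\label{thm:ABH}
If $m\geq2$ and $X\in\langle\T^m\rangle\subseteq\cH_*$, then the fibre of $X\to\Omega_\T(\T\wedge X)$ lies in $\langle\Sigma^{2m-1}\Gm^{\wedge2m}\rangle$. In particular it is $(2m-1)$-connective.
\end{thm}

For $G\in\SHs$, let $\phi G$ denote the fibre of the unit $G\to\omega\sigma G$.

\begin{cor}\label{cor:freud}
Let $m\geq2$.
\begin{enumerate}
\item If $X\in\langle\T^m\rangle\subseteq\cH_*$, then $X\to QX$ is $(2m-1)$-connected.
\item If $G\in\SHs$ is $m$-effective and $s$-connective, then $\phi G$ is $(s+m-1)$-connective.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{thm:ABH} to each $\T^i\wedge X$ and use (M3).

For (2) we may shift so that $s=m$. We first show that $G\in\langle\T^m\rangle$. This class is the connective part of a $t$-structure. Let $G'$ be the cofibre of the corresponding connective cover of $G$. Then $\Omega_\T^mG'$ is concentrated in negative degrees by construction, and it is connective because $G'$ is $m$-connective. Hence it vanishes, and so does the $m$-effective spectrum $G'$. Since $\phi$ preserves colimits, we may now assume that $G=\Sis(\T^m\wedge Y_+)$. The claim follows by comparing (1) with (M3).
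\end{proof}

\subsection{Input functors}
Let $\J$ be the category of finite-dimensional $k$-vector spaces and split injections. Thus $\J(V,W)$ is the smooth scheme of pairs $(i\colon V\to W,\ r\colon W\to V)$ with $ri=1$. We write $W-V$ for the vector bundle $\ker r$ over it. Direct sum makes $\J$ a symmetric monoidal category enriched in smooth schemes.

\begin{definition}
For $\cM$ one of $\cH$, $\cH_*$, $\SHs$ or $\SH$, let $\E(\cM)$ be the category of $\cH$-enriched functors from $\J$ to $\cM$. A \emph{based functor} is an object of $\E(\cH_*)$.
\end{definition}

These categories are presented by projective model structures on strict enriched functors \cite{DRO03}, and have the usual formal properties. Limits and colimits are levelwise, and the four stabilisation and loop functors above act levelwise. The functors $Y\times\J(V,-)$ are compact generators of $\E(\cH)$. We call a functor \emph{finite} if it is obtained from these, or from their based versions, by finite colimits.

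Day convolution $\circledast$ makes $\E(\cH)$ closed symmetric monoidal with unit $\J(0,-)=*$, and makes each $\E(\cM)$ a module over it. We write $[-,-]$ for the right adjoint, so that $[\J(V,-),F]=F(V\oplus-)$. Checking on generators gives
\[
(\J(V,-)\circledast F)(V\oplus W')\simeq\GL(V\oplus W')\times_{\GL(W')}F(W').
\]
In other words, the value at $W$ is the bundle over $\J(V,W)$ with fibre $F(W-V)$.

\subsection{Polynomial functors}
We follow Weiss \cite{We95, We98}, expressing his construction through Day convolution as in \cite{ABFJ26}. Put $A_n(W)=nW\smallsetminus0$.

\begin{definition}
Let $\tau_nF=[A_{n+1},F]$. The functor $F$ is \emph{$n$-polynomial} if the map $F\to\tau_nF$ induced by $A_{n+1}\to*$ is an equivalence. We put $T_nF=\colim_j\tau_n^jF$.
\end{definition}

For $\emptyset\neq I\subseteq\{1,\dots,n+1\}$, let $\Fl_I$ be the variety of flags in $k^{n+1}$ with set of dimensions $I$. Let $\J_I(W)$ be the scheme of such flags together with a split injection of the largest member into $W$.

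\begin{lem}\label{lem:flags}
The functor $A_{n+1}$ is the colimit of a punctured cube whose vertex at $I$ is equivalent to $\J_I$.
\end{lem}
\begin{proof}
Regard $S=A_{n+1}(W)$ as the scheme of non-zero linear maps $x\colon k^{n+1}\to W$. Let $C_I(W)\subseteq\Fl_I\times S$ be the open subscheme where $x$ is injective on the largest member of the flag. Both $C_I(W)$ and $\J_I(W)$ are affine bundles, naturally in $W$, over the scheme of flags with an injection of the largest member. Hence $C_I\simeq\J_I$.

We claim that $\colim_IC_I(W)\to S$ is an equivalence of motivic spaces over $S$. By the localisation theorem \cite[\S3, Theorem 2.21]{MV99}, it suffices to check this over each stratum where $x$ has constant rank $r\geq1$. There $C_I(W)$ is an affine bundle over the flag bundle $\Fl_I(\operatorname{im}x)$. The full cube $I\mapsto\Fl_I(\operatorname{im}x)$ is a colimit diagram, because all of its edges in the direction $r$ are isomorphisms.
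\end{proof}

Zariski locally on $\Fl_I$, the functor $\J_I$ has the form $Y\times\J(k^r,-)$ with $r=\max I$. Hence $A_{n+1}$ is finite, and $\tau_n$ preserves filtered colimits. Moreover $\tau_nF(V)$ depends only on the values of $F$ in dimensions greater than $\dim V$. It follows that \emph{$T_n$ inverts every map which is an equivalence in all large dimensions}.

Call $F$ \emph{$n$-negligible} if there is an integer $b$ such that $F(W)$ is $((n+1)\dim W-b)$-connective for all $W$. Since $b$ may be increased, it is enough to check this for large $W$.

\begin{lem}\label{lem:negligible}
If $F$ is $n$-negligible, then $T_nF\simeq*$.
\end{lem}
\begin{proof}
As in \cite{We98}, we show that $\tau_n$ replaces $b$ by $b-1$. For $\cM=\SH$ we apply the argument to each $\omega(\Gm^{\wedge i}\wedge F)$. Let $L/k$ be a finitely generated field. By Lemma \ref{lem:flags}, $\tau_nF(V)(L)$ is the limit of a punctured cube. Its vertex at $I$ consists of the sections over $(\Fl_I)_L$ of a sheaf locally equivalent to $F(V\oplus k^r)$, where $r=\max I$. Taking sections loses $\dim\Fl_I$ in connectivity, and the limit loses a further $|I|-1$ at this vertex. We have
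\[
\dim\Fl_I+|I|-1\leq r(n+1-r)+\tbinom r2+r-1\leq(n+1)r-1,
\]
and the claim follows from (M2).
\end{proof}

\begin{prop}\label{prop:Tn}
The functor $T_n$ is a localisation onto the $n$-polynomial functors, and it preserves finite limits and filtered colimits. Every $n$-polynomial functor is $(n+1)$-polynomial.
\end{prop}
\begin{proof}
Write $A=A_{n+1}$, and $A^j$ for its $j$-th convolution power. We first show that $A^j$ is $n$-negligible. Let $\dim W\geq j(n+1)+2$ and put $N=(n+1)(\dim W-j(n+1))$.

By Lemma \ref{lem:flags}, $A^j(W)$ is a colimit, over a connected poset, of bundles over products of flag varieties with fibres $\J(k^r,W)$, where $r\leq j(n+1)$. These fibres are quotients of $\mathrm{SL}(W)$, so they are connected motivic spaces. Each bundle is covered by open sets $\A^d\times\J(k^r,W)$, any two of which share a rational point. Hence $A^j(W)$ is connected and has a rational point.

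For $i<j$, the map $A^{i+1}(W)\to A^i(W)$ is a colimit of projections $Y\times(\A^{N'}\smallsetminus0)\to Y$ with $N'\geq N$. As $\A^{N'}\smallsetminus0$ is $(N-1)$-connective, every map from $A^j(W)$ to an $(N-2)$-truncated motivic space factors through the point. By (M1) this applies to the $(N-2)$-truncation of $A^j(W)$, which is therefore trivial. So $A^j$ is $n$-negligible.

Now consider the pro-objects $P=\{A^j\}_j$ and $P'=\{A\circledast A^j\}_j$. By Lemma \ref{lem:negligible}, the spaces
\[
\Map(P,A^i)=(T_nA^i)(0)(k),\qquad\Map(P',A^i)=(\tau_nT_nA^i)(0)(k)
\]
are contractible. Thus all mapping spaces among $P$ and $P'$ are contractible, and the projection $P'\to P$ is an equivalence. Applying $\colim[-,F]$ shows that $T_nF\to\tau_nT_nF$ and $T_nF\to T_n\tau_nF$ are equivalences. Hence $T_nF$ is $n$-polynomial and $T_n$ inverts $F\to T_nF$, so $T_n$ is the stated localisation. It inherits the exactness properties from $\tau_n$.

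Finally, $A_{n+2}$ is $n$-negligible, so $A_{n+2}\to*$ is a $T_n$-equivalence. If $F$ is $n$-polynomial, then so is the mapping object $[G,F]\in\E(\cH)$ for each $G\in\E(\cM)$. Mapping into it gives $\Map(G,F)\simeq\Map(G,\tau_{n+1}F)$.
\end{proof}

We obtain a Taylor tower $\cdots\to T_1F\to T_0F$ under $F$. Since $A_1\simeq\J(k,-)$, we have $T_0F(V)=\colim_jF(k^j\oplus V)$. The functors $T_n$ commute with $\Omega^\infty$ and with the shifts $F\mapsto F(V\oplus-)$. On $\E(\SH)$ they preserve all colimits.

\section{Homogeneous functors}\label{sec:homog}

A based or spectrum-valued functor is \emph{$n$-homogeneous} if it is $n$-polynomial and $T_{n-1}F\simeq*$. The fibre $D_nF$ of $T_nF\to T_{n-1}F$ is an example.

\subsection{The derivatives of a functor}
Let $n\bS$ denote the functor $V\mapsto S^{nV}$, and also its suspension spectra. Put $\J_n(V,-)=\J(V,-)\circledast n\bS$, so that $\J_n(V,W)$ is the Thom space of $n(W-V)$. Let $F^{(n)}=[n\bS,F]$, which is the fibre of $F\to\tau_{n-1}F$. By adjunction and Proposition \ref{prop:Tn}, $T_n$ kills $\J_m(V,-)\wedge E$ for every $E$ and every $m>n$.

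Smashing $(W\smallsetminus0)_+\to W_+\to S^W$ with $S^{nW}$, and replacing $W\smallsetminus0$ by $\J(k,W)$, gives a cofibre sequence
\begin{equation}\label{eq:cofibre}
\T^n\wedge\J_n(k,-)\longrightarrow n\bS\longrightarrow(n+1)\bS,
\end{equation}
and hence a fibre sequence
\begin{equation}\label{eq:fibre}
F^{(n+1)}(V)\longrightarrow F^{(n)}(V)\longrightarrow\Omega_\T^nF^{(n)}(k\oplus V).
\end{equation}
By induction, on $\E(\SH)$ the functor $(-)^{(n)}$ preserves colimits and commutes with smashing with a spectrum.

\begin{lem}\label{lem:spheres}
For $E\in\SH$, the action of $\J(k^j,k^n)$ by maps $j\bS\to n\bS$ induces an equivalence
\[
\J(k^j,k^n)_+\wedge S^{nV}\wedge E\longrightarrow(n\bS\wedge E)^{(j)}(V).
\]
In particular $n\bS\wedge E$ is $n$-homogeneous.
\end{lem}
\begin{proof}
Shifting $n\bS$ by $V$ smashes it with $S^{nV}$, so we may assume that $V=0$ and that $E$ is the sphere. Write the map as $\mu_j\colon\Sigma^\infty_+I_j\to N_j$, where $I_j=\J(k^j,k^n)$. Clearly $\mu_0$ is an equivalence.

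Let $\nu$ be the complement bundle over $I_j$, so that $\nu\smallsetminus0\simeq I_{j+1}$. Consider the pairing
\[
\nu_+\wedge W_+\wedge S^{jW}\longrightarrow S^{nW},\qquad(a,v;\,w,y)\longmapsto(a\otimes1)y+v\otimes w.
\]
It is natural in $W$, and is constant at the base point where both $v$ and $w$ are non-zero. It therefore gives a map from the cofibre sequence $(\nu\smallsetminus0)_+\to\nu_+\to\Th(\nu)$ to the sequence
\[
N_{j+1}\longrightarrow N_j\longrightarrow\Omega_\T^j(\T^n\wedge N_j)
\]
of \eqref{eq:fibre}. The first two components are $\mu_{j+1}$ and $\mu_j$. To find the third, put $W=k\oplus W'$, $w=(1,0)$ and $y=(t,y')$. The pairing then takes the value $(at+v,(a\otimes1)y')$. So the third component is adjoint to the isomorphism $\Th(\nu)\wedge\T^j\cong\T^n\wedge I_{j+}$ followed by $\T^n\wedge\mu_j$. By induction every $\mu_j$ is an equivalence. The last assertion holds because $I_{n+1}$ is empty.
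\end{proof}

\subsection{Classification of $n$-homogeneous functors}
Let $\SH[\GL_n]$ be the category of modules over $\Sigma^\infty_+\GL_n$ in $\SH$. Define $H_n\Theta\in\E(\SH)$ by the bar construction
\[
H_n\Theta(V)=(S^{nV}\wedge\Theta)_{h\GL_n}.
\]

\begin{prop}\label{prop:stable}
For $n\geq1$, the functor $H_n$ is an equivalence from $\SH[\GL_n]$ to the $n$-homogeneous objects of $\E(\SH)$, with inverse $F\mapsto F^{(n)}(0)$.
\end{prop}
\begin{proof}
The $n$-homogeneous objects are closed under colimits, so they contain the image of $H_n$ by Lemma \ref{lem:spheres}. The functor $F\mapsto F^{(n)}(0)$ is right adjoint to $H_n$ and preserves colimits. The unit is an equivalence on free modules by Lemma \ref{lem:spheres} with $j=n$, hence on all modules. If $F$ is $n$-polynomial, then \eqref{eq:fibre} gives
\begin{equation}\label{eq:top}
F^{(n)}(V)\simeq\T^{n\dim V}\wedge F^{(n)}(0).
\end{equation}
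Thus an $n$-homogeneous $F$ with $F^{(n)}(0)=0$ is $(n-1)$-polynomial, and so is zero. The right adjoint is therefore conservative.
\end{proof}

Let $\cF_n$ be the smallest class of based functors which contains the $Y_+\wedge\J_n(V,-)$ and is closed under finite colimits and extensions. For each $C\in\cF_n$ there is an integer $b$ such that $C(W)\in\langle\T^{n\dim W-b}\rangle$ for all large $W$.

\begin{lem}\label{lem:filtered}
Every based functor with $T_{n-1}F\simeq*$ is a filtered colimit of members of $\cF_n$.
\end{lem}
\begin{proof}
The functor $F$ is the colimit of the filtered category of finite functors over it. A full subcategory to which every object maps is filtered and cofinal. So it suffices to factor each map $G\to F$ from a finite functor through a finite member of $\cF_n$. By compactness, $G\to\tau_{n-1}^jF$ is null for some $j$. Hence $G\to F$ factors through the cofibre of $A_n^j\circledast G\to G$. This cofibre is finite, and is an iterated extension of the functors $n\bS\circledast A_n^i\circledast G$ for $i<j$, which lie in $\cF_n$.
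\end{proof}

\begin{thm}\label{thm:classification}
For $n\geq1$, the functor $\Omega^\infty H_n$ is an equivalence from $\SH[\GL_n]$ to the $n$-homogeneous based functors. If $T_{n-1}F\simeq*$, then $T_nF\simeq\Omega^\infty T_n\Sigma^\infty F$.
\end{thm}
\begin{proof}
We prove the second statement first. By Lemma \ref{lem:filtered} we may assume that $F\in\cF_n$. Since $2n\geq n+1$, Corollary \ref{cor:freud} shows that the fibre of $F\to QF$ is $n$-negligible. Hence the map
\[
T_nF\longrightarrow T_nQF=\Omega^\infty T_n\Sigma^\infty F
\]
has trivial fibre. By \eqref{eq:cofibre} we have $T_n\Sigma^\infty\J_n(V,-)\simeq\T^{-n\dim V}\wedge n\bS$, so the target is connected in large dimensions. The map is thus an equivalence in large dimensions. As both sides are $n$-polynomial, it is an equivalence.

The adjunction $(T_n\Sigma^\infty,\Omega^\infty)$ restricts to $n$-homogeneous functors, and we have just shown that its unit is an equivalence there. Suppose that $\Omega^\infty H_n\Theta\simeq*$. Applying $(-)^{(n)}$ and using \eqref{eq:top} gives $\Omega^\infty(\T^{nv}\wedge\Theta)\simeq*$ for all $v\geq0$, so $\Theta=0$. The right adjoint is therefore conservative, and Proposition \ref{prop:stable} completes the proof.
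\end{proof}

We define $\Theta^nF\in\SH[\GL_n]$ by $D_nF\simeq\Omega^\infty H_n\Theta^nF$. The functor $\Theta^n$ preserves fibre sequences and filtered colimits.

\section{Comparisons of spectra}\label{sec:spectra}

For $E\in\SH$, let $\kappa E$ be the fibre of the counit $\sigma\omega E\to E$. The functor $\kappa$ preserves colimits, and the triangle identity gives
\begin{equation}\label{eq:kappa}
\sigma\phi G\simeq\Sigma^{-1}\kappa\sigma G.
\end{equation}
Convergence and the comparison with topology both rest on a cell decomposition of $\kappa$. Symmetric powers are stratified in a similar way in \cite{ABH}.

\subsection{Framed correspondences}
Let $Y$ be smooth and quasi-projective. Let $h_N(Y_+)$ be the sheaf whose $U$-points are the closed subschemes $Z\subseteq\A^N_U$, finite and syntomic over $U$, equipped with a trivialisation of the conormal bundle and a map $Z\to Y$. It is based at $Z=\emptyset$. A based map $Y_+\to Y'_+$ acts by discarding the part of $Z$ which is sent to the base point. The part of $h_N(Y_+)$ where $Z$ has a given degree is a smooth scheme \cite[\S5.1]{EHKSY}. Put $h=\colim_Nh_N$.

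Let $\cK$ be the category of based schemes $K=K^\circ_+$ with $K^\circ$ finite \'etale over $k$. For a functor $\Phi$ from $\cK$ to a stable category with $\Phi(*)=0$, we define its \emph{linearisation} by
\[
\Lambda\Phi(K)=\colim_a\Sigma^{-a}|\Phi(S^a_\bullet\wedge K)|,
\]
where $S^a_\bullet$ is the $a$-th smash power of the simplicial circle.

\begin{thm}[\cite{GP21, EHKSY}]\label{thm:framed}
The linearisation of $K\mapsto\Sis h(K\wedge Y_+)$ is equivalent to $K\mapsto\omega\Sigma^\infty(K\wedge Y_+)$, naturally in $Y_+$.
\end{thm}

Garkusha and Panin prove this for Voevodsky's sheaves of framed correspondences, and it is shown in \cite[\S2.2]{EHKSY} that the forgetful map from these to $h(Y_+)$ is a motivic equivalence. The constructions commute with the assembly maps, such as $U_+\wedge h(Y_+)\to h(U_+\wedge Y_+)$, so the theorem applies to enriched functors.

\subsection{The cell decomposition}
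Fix $e\geq1$. Let $B'$ be a smooth scheme with a vector bundle $\nu$. Let $Z'\to B'$ be finite \'etale of degree $j$, and let $R'$ denote Weil restriction along it. We call the functor $\Phi\colon\cK\to\E(\SHs)$ given by
\[
\Phi(K)(V)=\Sis\Th\bigl((\nu\oplus R'(eV))|_{R'(K^\circ)}\bigr)
\]
a \emph{cell of degree $j$}. Trivialising $\nu$ and the direct image of $\mathcal O_{Z'}$ on a Zariski cover shows that $\Phi(K)\in\langle(je)\bS\rangle$. As $\Phi(S^1_\bullet\wedge K)$ vanishes in simplicial degree zero, its realisation lies in $\Sigma\langle(je)\bS\rangle$. Iterating this gives
\begin{equation}\label{eq:cell}
\Lambda\Phi(K)\in\langle(je)\bS\rangle.
\end{equation}
Below, \emph{built from} means obtained by extensions and sequential colimits.

\begin{prop}\label{prop:cells}
For $Y$ smooth and affine, the functor $K\mapsto\omega\Sigma^\infty(K\wedge Y_+\wedge e\bS)$ is built from linearisations of cells of positive degree.
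\end{prop}
\begin{proof}
Let $M_\bullet(V)$ be the simplicial mapping cone of $(eV\smallsetminus0)_+\to eV_+$. Thus $M_q(V)=(eV\sqcup(eV\smallsetminus0)^{\sqcup q})_+$ and $|M_\bullet(V)|\simeq S^{eV}$. By Theorem \ref{thm:framed}, it suffices to build
\[
(K,V)\longmapsto\Sis|h_N(K\wedge Y_+\wedge M_\bullet(V))|
\]
from cells. Based maps do not increase the degree of $Z$, so we may filter by this degree. Fix $d\geq1$. Let $B$ be the degree $d$ part of $h_N(Y_+)$, and let $R$ be Weil restriction along the universal family $Z\to B$. Put
\[
\cV=R(K^\circ)\times_BR(eV),
\]
and let $\cN\subseteq\cV$ be the closed subset where the map $Z\to eV$ vanishes at every point of the fibre of $Z$.

We claim that the augmentation from the $d$-th filtration quotient to $\cV/(\cV\smallsetminus\cN)$ is an equivalence of Nisnevich sheaves. Let $U$ be henselian local. Both stalks at $U$ are wedges indexed by the $U$-points of $R(K^\circ)$. For such a point, $Z_U$ is a disjoint union of local schemes $Z_i$, and the corresponding summand of the source is
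\[
\bigwedge_iM_\bullet(V)(Z_i)\simeq\bigwedge_i eV(Z_i)/(eV\smallsetminus0)(Z_i).
\]
Apart from the base point, the right side consists of the maps $Z_U\to eV$ which vanish at all closed points. This is the corresponding summand of the target, which proves the claim.

Since $k$ has characteristic zero, $B$ has a finite filtration by open subsets whose differences $B'$ are smooth and connected, with $Z'=(Z_{B'})_{\mathrm{red}}$ \'etale over $B'$. The part of $\cN$ over $B'$ is the smooth scheme
\[
\cN'=R'(K^\circ)\times_{B'}\ker\bigl(R(eV)|_{B'}\to R'(eV)\bigr).
\]
By purity \cite[\S3, Theorem 2.23]{MV99}, the induced filtration of $\cV/(\cV\smallsetminus\cN)$ has as its quotients the Thom spaces of the normal bundles of the $\cN'$ in $\cV$. Now $\cN'$ is a vector bundle over $R'(K^\circ)$. Along its zero section, the normal bundle is canonically $\nu\oplus R'(eV)$, where $\nu$ is the normal bundle of $B'$ in $B$. So the quotients are cells.

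These identifications are natural. Indeed, the scheme-theoretic preimage of $\cN'(W)$ under $\J(V,W)\times\cV(V)\to\cV(W)$ is $\J(V,W)\times\cN'(V)$, and deformation to the normal cone is functorial for such maps of pairs. The same applies to maps in $\cK$.
\end{proof}

There are infinitely many cells of degree one, coming from non-reduced schemes supported at a point. The calculus allows us to remove them all at once.

\begin{thm}\label{thm:kappa}\leavevmode
\begin{enumerate}
\item For $q\geq0$, the functor $\omega$ preserves $q$-effective objects.
\item For $Y$ smooth and affine, the functor $K\mapsto\kappa\Sigma^\infty(K\wedge Y_+\wedge e\bS)$ is built from functors $\sigma\Lambda\Phi$ with $\Phi$ a cell of degree at least two. In particular $\kappa$ carries $\langle e\bS\rangle$ into $\langle m\bS:m\geq2e\rangle$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), evaluate Proposition \ref{prop:cells} and \eqref{eq:cell} at $V=k^q$, with $e=1$.

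For (2), put $X=K\wedge Y_+\wedge e\bS$. Let $\Gamma$ be the fibre of $\mathrm{id}\to T_e$ on $\E(\SH)$, which preserves colimits. By Lemma \ref{lem:spheres}, $\Gamma\Sigma^\infty X=0$. By \eqref{eq:kappa} and Corollary \ref{cor:freud}, $\kappa\Sigma^\infty X(V)$ is $2e\dim V$-connective for $\dim V\geq2$, so $\kappa\Sigma^\infty X$ is $e$-negligible. Therefore
\[
\kappa\Sigma^\infty X\simeq\Gamma\kappa\Sigma^\infty X\simeq\Gamma\sigma\omega\Sigma^\infty X.
\]
By \eqref{eq:cell} and Lemma \ref{lem:spheres}, $\Gamma$ kills $\sigma\Lambda\Phi$ if $\Phi$ has degree one, and fixes it if $\Phi$ has higher degree. Now apply $\Gamma\sigma$ to Proposition \ref{prop:cells}.
\end{proof}

\subsection{Realisation}
Let $\F$ be $\R$ or $\C$, and suppose that $k\subseteq\F$. The assignment $Y\mapsto Y(\F)$ extends to symmetric monoidal, colimit preserving functors $\rho=\rho_\F$ on motivic spaces and spectra, with $\rho\sigma=\rho$. They preserve connectivity. A fibre sequence with connected base is recovered by bar constructions from the action of the loops of the base on the fibre. Hence $\rho$ preserves such fibre sequences. It follows that $\rho\Oms G\simeq\Omega^\infty\rho G$ for $1$-connective $G$.

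The first part of the next result extends the known behaviour of motivic Eilenberg--Mac Lane spaces \cite{Vo10}. The second is modelled on the isotropy separation sequence of a genuine $C_2$-spectrum.

\begin{prop}\label{prop:realise}
Let $E$ be the suspension of a very effective spectrum.
\begin{enumerate}
\item If $k\subseteq\C$, then $\rho_\C\Omega^\infty E\to\Omega^\infty\rho_\C E$ is an equivalence.
\item If $k=\R$, there is a natural fibre sequence
\[
\Omega^\infty[(\rho_\C E)_{hC_2}]\longrightarrow\rho_\R\Omega^\infty E\longrightarrow\Omega^\infty\rho_\R E.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We have $\rho\Omega^\infty E\simeq\Omega^\infty\rho\omega E$, and the fibre of $\rho\omega E\to\rho E$ is $\rho\kappa E$. So we must compute $\rho\kappa E$.

For a cell $\Phi$, the spectrum $\rho_\F\Phi(K)(0)$ is the colimit over $b\in B'(\F)$ of suspensions of
\[
\bigwedge_{z\in Z'_b}K(\F(z)),
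\]
where $\F(z)$ is the residue field of $z$. If there are $t$ factors, then the $a$-th stage of the linearisation of this term is $(t-1)a$-connective. Thus only those $b$ for which $Z'_b$ has a single point contribute to $\rho_\F\Lambda\Phi$. Suppose that $\Phi$ has degree at least two. If $\F=\C$ there are no such $b$. By Theorem \ref{thm:kappa}, evaluated at $V=0$, the functor $\rho_\C\kappa$ therefore vanishes on effective spectra. This proves (1).

If $\F=\R$, then $Z'_b\cong C:=\Spec\C$ for every such $b$. Let $K_\bullet$ be the simplicial mapping cone of the augmentation of the \v Cech nerve of $C$, so that $|K_\bullet|$ is the cofibre of $(C_+)_{hC_2}\to S^0$. Since $K_\bullet(\C)$ is contractible, Theorem \ref{thm:kappa} gives $\rho_\R\kappa(|K_\bullet|\wedge E)=0$. Since also $C(\R)$ is empty, we obtain
\[
\rho_\R\kappa E\simeq(\rho_\R\kappa(C_+\wedge E))_{hC_2}\simeq(\rho_\R\omega(C_+\wedge E))_{hC_2}.
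\]
The inclusion of real points in complex points is invariant under conjugation. It therefore defines a map
\[
\theta\colon\rho_\R\omega(C_+\wedge E)\longrightarrow(\rho_\C(C_+\wedge E))^{hC_2}\simeq\rho_\C E,
\]
where the equivalence is projection to one of the two summands. Under $\theta$, the Galois action on $C$ corresponds to conjugation on $\rho_\C E$. It remains to show that $\theta$ is an equivalence.

Let $\pi\colon C\to\Spec\R$. As $\pi$ is finite \'etale, $C_+\wedge E\simeq\pi_*\pi^*E$, and $\theta$ becomes the composite
\[
\rho_\R\pi_*\pi^*\omega E\longrightarrow\rho_\C\omega E\longrightarrow\rho_\C E.
\]
The second map is an equivalence by the proof of (1). For the first, the map $\rho_\R\pi_*X\to\rho_\C X$ is an equivalence for smooth affine $X$, by the definition of Weil restriction. It is then an equivalence for all motivic spaces, because $\pi_*$ preserves sifted colimits \cite[\S\S2--3]{BH21}. The stalks of $\pi_*X$ are finite products of stalks of $X$, so $\pi_*$ also preserves connectivity. The case of $1$-connective $S^1$-spectra now follows by applying $\Oms$.
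\end{proof}

All the maps in this proof are defined for arbitrary $E$ and commute with assembly maps. They may therefore be applied levelwise to objects of $\E(\SH)$.

\section{Weakly polynomial functors}\label{sec:weak}

\subsection{A criterion for convergence}
Taggart \cite{Ta22} calls a functor weakly polynomial if it agrees with its $n$-th approximation to order $n$, for every $n$. We use a version of this notion with explicit constants. Put $c_n(V)=(n+1)(\dim V-1)+1$.

\begin{definition}
A based functor $F$ satisfies $(W_n)$ if the following hold.
\begin{enumerate}
\item For $\dim V\geq2$, the space $T_nF(V)$ is connected and the fibre of $F(V)\to T_nF(V)$ is $c_n(V)$-connective.
\item If $n\geq1$, the underlying spectrum of $\Sigma^{n-1}\Theta^nF$ is very effective.
\end{enumerate}
We call $F$ \emph{analytic} if it satisfies $(W_n)$ for all $n\geq0$.
\end{definition}

Let $\cA=\langle\Sigma^{1-e}e\bS:e\geq1\rangle\subseteq\E(\SH)$.

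\begin{lem}\label{lem:W}\leavevmode
\begin{enumerate}
\item Condition $(W_n)$ passes to filtered colimits, and from the fibre and base of a fibre sequence to its total space. It is invariant under maps which are equivalences in dimensions at least two.
\item If $F(V)$ is $c_n(V)$-connective for $\dim V\geq2$, then $F$ satisfies $(W_n)$.
\item If $E\in\cA$, then $\Omega^\infty E$ is analytic.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the exactness properties of $T_n$ and $\Theta^n$, and from the fact that $T_n$ inverts the maps in question. In (2), $T_nF\simeq*$ by Lemma \ref{lem:negligible}.

For (3), it suffices to show, for $\dim V\geq2$, that $T_nE(V)$ is $1$-connective, that the fibre of $E(V)\to T_nE(V)$ is $c_n(V)$-connective, and that $\Sigma^{n-1}(T_nE)^{(n)}(0)$ is very effective. These conditions are closed under colimits and extensions. A generator $\Sigma^{1-e}e\bS\wedge Y_+$ is $e$-homogeneous and is $(e(\dim V-1)+1)$-connective at $V$, so it satisfies them by Lemma \ref{lem:spheres}.
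\end{proof}

The next proof iterates stabilisation, as Arone and Kankaanrinta do in topology \cite{AK98}.

\begin{prop}\label{prop:S1}
Let $G\in\E(\SHs)$ with $\sigma G\in\cA$. Suppose that $G(V)$ is $\dim V$-effective and $\dim V$-connective whenever $\dim V\geq2$. Then $\Oms G$ is analytic.
\end{prop}
\begin{proof}
Put $G_i=\phi^iG$. By Theorem \ref{thm:kappa}, the functor $\Sigma^{-1}\kappa$ carries $\langle\Sigma^{1-e}e\bS\rangle$ into $\langle\Sigma^{-e}m\bS:m\geq2e\rangle$. This class lies in $\cA$, since $-e\geq1-m$. Hence $\sigma G_i\in\cA$ for all $i$, by \eqref{eq:kappa}.

Let $\dim V\geq2$. By Theorem \ref{thm:kappa}(1), each $G_i(V)$ is $\dim V$-effective. Each application of $\phi$ therefore raises its connectivity by $\dim V-1$, by Corollary \ref{cor:freud}. So $G_n(V)$ is $c_n(V)$-connective. Lemma \ref{lem:W}, applied to the fibre sequences
\[
\Oms G_{i+1}\longrightarrow\Oms G_i\longrightarrow\Omega^\infty\sigma G_i\qquad(0\leq i<n),
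\]
now gives $(W_n)$ for $\Oms G$.
\end{proof}

\begin{thm}\label{thm:analytic}
Let $F$ be a based functor with $\Sigma^\infty F\in\cA$ and $F(V)\in\langle\T^{\dim V}\rangle$ for all $V$. Then $F$ is analytic.
\end{thm}
\begin{proof}
Let $P_j$ be the Goodwillie tower of the identity of based spaces \cite{Go03}. Its $j$-th layer is $X\mapsto\Omega^\infty(\partial_j\wedge X^{\wedge j})_{h\Sigma_j}$, where $\partial_j$ is a wedge of $(1-j)$-spheres \cite{Jo95}. If $X$ is $s$-connective with $s\geq2$, then the fibre of $X\to P_nX$ is $((n+1)(s-1)+1)$-connective.

An enriched functor from $\J$ to presheaves is a family of ordinary functors on the categories $\J(U)$ of $U$-points, natural in the smooth scheme $U$. We may therefore apply $P_j$ to $F$ sectionwise and then localise, obtaining based functors $P_jF$. Since $P_j$ commutes with stalks, (M1) applies whenever $\dim V\geq2$. For such $V$, the fibre of $F(V)\to P_nF(V)$ is $c_n(V)$-connective, and the fibre of $P_jF(V)\to P_{j-1}F(V)$ is $\Oms G^j(V)$, where
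\[
G^j=(\partial_j\wedge\Sis F^{\wedge j})_{h\Sigma_j}\in\E(\SHs).
\]
The class $\Sigma^{-1}\cA$ is closed under levelwise smash products, so $\Sigma^{1-j}\Sigma^\infty F^{\wedge j}$ and hence $\sigma G^j$ lie in $\cA$. Also $G^j(V)$ is $\dim V$-effective and $(j(\dim V-1)+1)$-connective. Thus $\Oms G^j$ is analytic by Proposition \ref{prop:S1}, and Lemma \ref{lem:W} gives $(W_n)$ for $F$.
\end{proof}

\begin{cor}\label{cor:finite}
If $F\in\cF_1$, then $F(k^c\oplus-)$ is analytic for all large $c$.
\end{cor}
\begin{proof}
There are cofibre sequences $\J(U\oplus k,-)_+\to\J(U,-)_+\to\J_1(U,-)$ and isomorphisms $S^U\wedge\J_1(U,W)\cong\J(U,W)_+\wedge S^W$. By induction on $\dim U$, the functor $\Sigma^\infty\J_1(U,-)$ is a finite iterated extension of functors $\Sigma^a\T^b\wedge e\bS\wedge Y_+$ with $a,b\in\mathbb Z$ and $e\geq1$. The same then holds for $\Sigma^\infty F$. Shifting by $k^c$ smashes such a piece with $\T^{ec}$, which moves it into $\cA$ for large $c$. The other hypothesis of Theorem \ref{thm:analytic} holds for large $c$ by the remark before Lemma \ref{lem:filtered}.
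\end{proof}

\subsection{Vector bundles}
A split injection $V\to W$ extends automorphisms of $V$ by the identity of the complement. This makes $V\mapsto\BGL(V)$ a based functor.

\begin{thm}\label{thm:BGL}
The functor $\BGL$ is analytic. For $r\geq2$ and $X$ a smooth affine scheme of dimension $d$, the map from isomorphism classes of rank $r$ vector bundles on $X$ to $[X,T_n\BGL(k^r)]$ is bijective if $d\leq(n+1)(r-1)$, and surjective if $d=(n+1)(r-1)+1$.
\end{thm}
\begin{proof}
The fibre of $\BGL(V)\to\BGL(k\oplus V)$ is $\J(k,k\oplus V)$, and this remains so after motivic localisation \cite[Theorem 2.3.3]{AWW17}. It is naturally equivalent to $(k\oplus V)\smallsetminus0$, which is the join of $\Gm$ and $V\smallsetminus0$, and so to $\Gm\wedge S^V$. Consequently the fibre of $\BGL\to T_0\BGL$ is a sequential colimit of functors obtained by fibre sequences from the functors
\[
V\longmapsto\Gm\wedge\T^j\wedge S^V\qquad(j\geq0).
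\]
These are analytic by Theorem \ref{thm:analytic}. The functor $T_0\BGL$ is analytic because it is connected and $0$-polynomial. So $\BGL$ is analytic by Lemma \ref{lem:W}.

By affine representability \cite{Mo12, AHW17}, the set of isomorphism classes is $[X,\BGL_r]$. By (M2), the space of lifts to $\BGL_r$ of a map $X\to T_n\BGL(k^r)$ is $(c_n(k^r)-d)$-connective. The remaining claims follow.
\end{proof}

\section{Comparing the calculi}\label{sec:compare}

\subsection{Polynomial functors}
Let $k\subseteq\F$. Applying $\rho_\F$ to the morphism objects of $\J$ gives the topological category of split injections of $\F$-vector spaces. Splitting an isometry by its adjoint identifies this, up to equivalence, with the indexing category of orthogonal or unitary calculus. So $\rho_\R$ sends based functors to orthogonal functors and $\rho_\C$ sends them to unitary functors, and both preserve colimits.

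\begin{lem}\label{lem:rhoTn}
The map $T_n\rho F\to T_n\rho T_nF$ is an equivalence. In particular there is a natural map of towers $\rho T_nF\to T_n\rho F$.
\end{lem}
\begin{proof}
The $n$-polynomial functors are the local objects for the maps obtained from $A_{n+1}\circledast\J(V,-)\to\J(V,-)$ by taking products with smooth schemes and adding base points. This map realises to the projection of the sphere bundle of $(n+1)(W-V)$ over the space of isometries. That projection is a $T_n$-equivalence in topology \cite[\S5]{We95}, \cite{Ta22}. Hence $\rho$ preserves $T_n$-equivalences.
\end{proof}

\subsection{Derivatives}
We normalise the topological derivatives as in \cite[Theorem 7.3]{We95}, so that the $n$-th layer of an orthogonal functor is $V\mapsto\Omega^\infty[(S^{nV}\wedge\Theta^n_{\mathbf O})_{h\rO(n)}]$, and similarly in the unitary case. These derivatives preserve fibre sequences and filtered colimits, and they invert maps which are equivalences in large dimensions.

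\begin{thm}\label{thm:compare}
Let $F$ be a based functor such that $T_0F$ is connected.
\begin{enumerate}
\item If $k\subseteq\C$, then $\rho_\C\Theta^nF\simeq\Theta^n_{\mathbf U}(\rho_\C F)$ as spectra with an action of $\rU(n)$.
\item If $k=\R$, there is a natural map $\rho_\R\Theta^nF\to\Theta^n_{\mathbf O}(\rho_\R F)$ of spectra with an action of $\rO(n)$. It is an equivalence if $n$ is odd. If $n=2m$, its cofibre is $\rO(2m)_+\wedge_{\rU(m)\rtimes C_2}\Theta^m_{\mathbf U}(\rho_\C F)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that some shift $F(k^c\oplus-)$ is analytic, and let $\dim V\geq c+2$. Then each $T_mF(V)$ is connected, and each $H_m\Theta^mF(V)$ is the suspension of a very effective spectrum. For such $V$, the sequence
\begin{equation}\label{eq:layers}
\rho D_mF(V)\longrightarrow\rho T_mF(V)\longrightarrow\rho T_{m-1}F(V)
\end{equation}
is therefore a fibre sequence, and Proposition \ref{prop:realise} applies to its first term. By Lemma \ref{lem:rhoTn}, the $n$-th derivative of $\rho F$ is that of $\rho T_nF$. Since $\rho T_0F$ is $0$-polynomial, \eqref{eq:layers} exhibits this derivative as an iterated extension of the $n$-th derivatives of the $\rho D_mF$ for $1\leq m\leq n$. The term with $m=n$ maps into it.

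Realisation commutes with the bar construction defining $H_m$. In the complex case we thus have
\[
\rho_\C D_mF(V)\simeq\Omega^\infty[(S^{mV}\wedge\rho_\C\Theta^mF)_{h\rU(m)}].
\]
Only $m=n$ contributes, and (1) follows.

In the real case we have a fibre sequence
\[
\Omega^\infty[(S^{\C^m\otimes_\R V}\wedge\rho_\C\Theta^mF)_{h(\rU(m)\rtimes C_2)}]\to\rho_\R D_mF(V)\to\Omega^\infty[(S^{mV}\wedge\rho_\R\Theta^mF)_{h\rO(m)}].
\]
The base is $m$-homogeneous. The action of $\rU(m)\rtimes C_2$ on $\C^m\otimes_\R V=\R^{2m}\otimes V$ is restricted from $\rO(2m)$. By change of groups, as in \cite[Lemma 4.2]{Ta21}, the fibre is $2m$-homogeneous with derivative
\[
\rO(2m)_+\wedge_{\rU(m)\rtimes C_2}\rho_\C\Theta^mF.
\]
So the only contributions to the $n$-th derivative come from $m=n$ and from $m=n/2$. Together with (1), this proves (2).

These identifications are natural in $F$, and all their terms preserve filtered colimits. By Lemma \ref{lem:filtered} and Corollary \ref{cor:finite}, they extend to all $F$ with $T_0F\simeq*$. In general, let $F'$ be the fibre of $F\to T_0F$. Since $T_0F$ is connected, $\rho$ preserves this fibre sequence. Replacing $F$ by $F'$ therefore changes none of the derivatives in the statement.
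\end{proof}

\begin{cor}
Let $k\subseteq\C$ and let $F$ be analytic. Then $\rho_\C T_nF(V)\to T_n(\rho_\C F)(V)$ is an equivalence for $\dim V\geq2$. In particular $\rho_\C T_n\BGL(k^r)\simeq T_n\BU(\C^r)$ for all $n\geq0$ and $r\geq2$.
\end{cor}
\begin{proof}
We may take $c=0$ in the proof above. For $m\leq n$, the functor $\rho_\C D_mF$ then agrees with an $n$-polynomial functor in dimensions at least two. The bases in \eqref{eq:layers} are connected. By induction on $m\leq n$, the map $\rho_\C T_mF(V)\to T_n(\rho_\C T_mF)(V)$ is an equivalence for $\dim V\geq2$. Take $m=n$ and use Lemma \ref{lem:rhoTn}.
\end{proof}

\begin{example}
Let $k=\R$ and $F=\BGL$, so that $\rho_\R F=\BO(-)$ and $\rho_\C F=\BU(-)$. We have seen that $F^{(1)}(V)\simeq\Gm\wedge S^V$. By Theorem \ref{thm:classification}, the first layer of this functor corresponds to $V\mapsto S^V\wedge\Sigma^\infty\Gm$ in $\E(\SH)$. It also corresponds to $(H_1\Theta^1F)^{(1)}$. Evaluating at $V=0$ shows that the underlying spectrum of $\Theta^1\BGL$ is $\Sigma^\infty\Gm$. Its real and complex points, $S^0$ and $S^1$, are the familiar first derivatives of $\BO(-)$ and $\BU(-)$.

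The second derivative of $\BO(-)$ has underlying spectrum $S^{-1}$ \cite{We95, Ar02}. As $\rU(1)\rtimes C_2=\rO(2)$, Theorem \ref{thm:compare} identifies $\rho_\R\Theta^2\BGL$ with the fibre of a map $S^{-1}\to S^1$. Its underlying spectrum is therefore $S^{-1}\vee S^0$, with one cell coming from each of the two topological calculi.
\end{example}

\end{document}
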